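\documentclass[a4paper,11pt]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mmN}{\mathcal{N}}
\newcommand{\mmE}{\mathcal{E}}
\newcommand{\mmG}{\mathcal{G}}
\newcommand{\Rnng}{R_{\geq 0}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{exOneA}{Example 1 (part A)}
\newtheorem*{exOneB}{Example 1 (part B)}
\newtheorem*{exTwoA}{Example 2 (part A)}
\newtheorem*{exTwoB}{Example 2 (part B)}

\begin{document}

\title{A short proof of the P-graph criteria for positive solutions\\ to linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider square linear systems over a partially ordered ring. S\'aez, Feliu and Wiuf
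showed that the solution is nonnegative if the system is associated with a labeled
multidigraph of a certain type, called a P-graph, and extended this criterion to systems in
a block form that occurs in reaction network theory. We give a short proof of both results
in full generality, using only elementary properties of determinants. The columns of the
negated Laplacian of a P-graph are written as nonnegative combinations of differences of
unit vectors, and this shows that its principal minors are nonnegative. The criterion for
block systems then follows by grouping the terms of one determinant. Neither spanning
forests nor the Matrix-Tree Theorem are needed.
\end{abstract}

\section{Introduction}

When the unknowns of a linear system represent concentrations, abundances or probabilities,
a solution is of use only if it is nonnegative. The coefficients are often symbolic, and one
would then like to read nonnegativity from the structure of the system. For instance, this
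question appears when variables are eliminated from the steady state equations of a reaction
network \cite{FW,SWF}.

S\'aez, Feliu and Wiuf \cite{SFW} gave two such criteria for a system $Ax+b=0$ over a
partially ordered ring. In the first, the matrix $(A\,|\,b)$ is completed to the Laplacian
of a labeled multidigraph. Negative labels are allowed, provided they are compensated by
positive labels in a way that makes the multidigraph a \emph{P-graph}
(Definition~\ref{def:P}). The second criterion contains the first as a special case. It
applies to block systems in which some equations play the role of conservation laws, and it
is the basis of the nonnegativity results for reaction networks in \cite{SWF}.

The proof in \cite{SFW}, which is the only one we are aware of, starts from the All Minors
Matrix-Tree Theorem \cite{Moon}. An exchange operation on edges is used to partition the
spanning forests into classes with nonnegative label sum. For block systems, the
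determinants in Cramer's rule are converted into sums over forests by repeated Laplace
expansions, with their signs and inversions, and a second partition is constructed for these
forests.

Here we work with the determinants directly. After regrouping the edges, a principal minor
of the negated Laplacian becomes a nonnegative combination of integer determinants, one for
each choice of an outgoing edge at every node involved. If the chosen edges contain a cycle,
then the integer determinant is zero. If they do not, then all its nonzero terms equal $+1$.
This gives the first criterion. For the second, we separate off the cycles that pass through
the conservation laws. Their weights are nonnegative, and what is left is a product of
principal minors.

The two theorems, the definitions and the examples are from \cite{SFW}, and so are the
coefficients $c(e)$ of Section~\ref{sec:pos}, which appear there as factors of sums over
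forests. The tools are classical. Expanding a Laplacian minor by columns and discarding the
choices that contain a cycle is the first step of a standard proof of the Matrix-Tree
Theorem. Reading the sign of a determinant from its cycles goes back at least to \cite{BMQ};
see \cite{MODW} for cycle expansions in general. Matrices whose minors either vanish or have
all terms of one sign are used to study injectivity of reaction networks in \cite{BDB,BC}.
Our contribution is the column decomposition \eqref{eq:column}, which makes these tools
apply to P-graphs, and the reduction of the block case to principal minors. No result from
these references is used in the proofs.

In Section~\ref{sec:prelim} we fix the notation and put Cramer's rule in a convenient form.
Section~\ref{sec:pos} contains the proof of the first criterion. In Section~\ref{sec:block}
we state the criterion for block systems, and in Section~\ref{sec:proof} we prove it.

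\section{Preliminaries}\label{sec:prelim}

Throughout, $R$ is a partially ordered commutative ring, possibly with zero divisors. Its
set $\Rnng$ of nonnegative elements is closed under sums and products. Empty products and
empty determinants equal $1$ and count as nonnegative.

We fix $m\geq 1$, let $\mmN=\{1,\dots,m+1\}$, and write $u_1,\dots,u_{m+1}$ for the unit
column vectors indexed by $\mmN$. For a square matrix $M$ and a set of indices $S$, the
submatrix with rows and columns in $S$ is denoted by $M[S]$. Its determinant is a
\emph{principal minor} of $M$.

\subsection{Multidigraphs and Laplacians}

Let $\mmG=(\mmN,\mmE)$ be a finite multidigraph without self-edges. An edge $e$ has a source
$s(e)$, a target $t(e)$ and a label $\pi(e)\in R$. Paths and cycles are directed and do not
repeat nodes. The \textbf{Laplacian} of $\mmG$ is the $(m+1)\times(m+1)$ matrix $L$ whose
$v$-th column is
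\[
\sum_{e\colon s(e)=v}\pi(e)\,\big(u_{t(e)}-u_v\big).
\]
Thus each column of $L$ sums to zero, and for $v\neq w$ the entry $L_{wv}$ is the sum of the
labels of the edges from $v$ to $w$. We need one well-known property of such matrices.

\begin{lemma}\label{lem:cofactor}
Let $M$ be a square matrix with zero column sums. If one row of $M$ is replaced by the
$\ell$-th unit row vector, then the determinant of the resulting matrix is the principal
minor of $M$ obtained by deleting row and column $\ell$.
\end{lemma}

\begin{proof}
This is clear if the replaced row is row $\ell$. Suppose it is row $r\neq\ell$. Add to row
$\ell$ all rows other than $r$ and $\ell$, so that it becomes minus the original row $r$.
Changing its sign and then swapping rows $r$ and $\ell$ preserves the determinant and brings
us to the first case.
\end{proof}

\subsection{Linear systems}

Let $A=(a_{ij})\in R^{m\times m}$ and $b\in R^m$, and fix a subset $J\subseteq\{1,\dots,m\}$.
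For $\ell\in\mmN$, we form an $(m+1)\times(m+1)$ matrix $H_\ell$ from $(A\,|\,b)$ by changing
the sign of the rows with index outside $J$ and appending $u_\ell^{T}$ as the last row.
Expansion along this row gives
\begin{equation}\label{eq:cramer}
\det H_{m+1}=(-1)^{m-|J|}\det A,\qquad
\det H_\ell=(-1)^{m-|J|}\det A_{\ell\to -b}\quad(\ell\leq m),
\end{equation}
where $A_{\ell\to -b}$ is $A$ with column $\ell$ replaced by $-b$. As in \cite{SFW}, when
$\det A\neq0$ the solution to $Ax+b=0$ is understood to be given by Cramer's rule, in an
extension of $R$ where the quotients are defined. By \eqref{eq:cramer}, it is
\begin{equation}\label{eq:solution}
x_\ell=\frac{\det H_\ell}{\det H_{m+1}},\qquad \ell=1,\dots,m.
\end{equation}
Our task is therefore to show that $\det H_\ell\in\Rnng$ for all $\ell\in\mmN$.

\begin{exOneA}
Let $z_1,\dots,z_5>0$ and consider
\[
(A\,|\,b)=\left(\begin{array}{rrr|c}
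-z_2&0&z_4&0\\ -z_1&-z_3&0&z_5\\ -z_2&z_3&-z_4&0
\end{array}\right).
\]
These are the first three rows of the Laplacian of the multidigraph with edges
\[
1\xrightarrow{-z_1}2,\quad 1\xrightarrow{-z_2}3,\quad 1\xrightarrow{z_1}4,\quad
1\xrightarrow{2z_2}4,\quad 2\xrightarrow{z_3}3,\quad 3\xrightarrow{z_4}1,\quad
4\xrightarrow{z_5}2.
\]
\end{exOneA}

\section{Nonnegative solutions from P-graphs}\label{sec:pos}

We call an edge positive or negative according to its label, and denote the corresponding
sets of edges by $\mmE^+$ and $\mmE^-$.

\begin{definition}[\cite{SFW}]\label{def:P}
The labeled multidigraph $\mmG$ is a \textbf{P-graph} if
\begin{enumerate}[(i)]
\item every edge is either positive or negative,
\item no cycle has more than one negative edge,
\end{enumerate}
and there are pairwise disjoint sets $\mu(e)\subseteq\mmE^+$, for $e\in\mmE^-$, such that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
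\item each $e'\in\mu(e)$ has source $s(e)$, and every cycle that uses $e'$ visits $t(e)$,
\item $\pi(e)+\sum_{e'\in\mu(e)}\pi(e')\in\Rnng$ for each $e\in\mmE^-$.
\end{enumerate}
\end{definition}

Both criteria rest on the following proposition.

\begin{proposition}\label{prop:minors}
If $L$ is the Laplacian of a P-graph, then all principal minors of $-L$ are in $\Rnng$.
\end{proposition}

\begin{proof}
For $e\in\mmE^-$ let $c(e)$ be the sum in (iv), and for $e\in\mmE^+$ let $c(e)=\pi(e)$.
Then $c(e)\in\Rnng$ for all edges. Let $p(e')=t(e)$ if $e'\in\mu(e)$, and let $p(e')=s(e')$
if $e'$ belongs to none of the sets $\mu(e)$. For $e'\in\mu(e)$ with source $v$, we write
\[
u_v-u_{t(e')}=\big(u_v-u_{t(e)}\big)+\big(u_{p(e')}-u_{t(e')}\big)
\]
and collect the first summand with the contribution of $e$. This shows that the $v$-th
column of $-L$ is
\begin{equation}\label{eq:column}
\sum_{e\colon s(e)=v}c(e)\,\big(u_{p(e)}-u_{t(e)}\big).
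\end{equation}

Let $S\subseteq\mmN$. By multilinearity, $\det\big((-L)[S]\big)$ is the sum of the terms
$\big(\prod_{v\in S}c(e_v)\big)\det M$ over all choices of an edge $e_v$ with source $v$ for
each $v\in S$. Here $M$ is the integer matrix with columns $u_{p(e_v)}-u_{t(e_v)}$, $v\in S$,
restricted to the rows in $S$. We fix a choice and show that $\det M\geq0$.

\emph{Suppose that the chosen edges contain a cycle}, with node set $C\subseteq S$. For
$v\in C$ we have $t(e_v)\in C$. Also $p(e_v)\in C$, either because $p(e_v)=v$ or by (iii).
Hence the $|C|$ columns of $M$ indexed by $C$ are supported on $C$ and have zero sum of
entries. Such vectors form a space of dimension $|C|-1$ over $\mathbb{Q}$, so $\det M=0$.

\emph{Suppose that the chosen edges contain no cycle.} We expand $\det M$ by picking the
summand $-u_{t(e_v)}$ in the columns of a subset $T\subseteq S$, and the summand
$u_{p(e_v)}$ in the others. Let $\sigma(v)=t(e_v)$ for $v\in T$ and $\sigma(v)=p(e_v)$ for
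$v\in S\setminus T$. The term of $T$ is $(-1)^{|T|}\sgn\sigma$ if $\sigma$ is a permutation
of $S$, and zero otherwise. If $\sigma$ is a permutation, then each of its cycles has
exactly one node outside $T$. Indeed, a cycle with no such node would be a cycle of chosen
edges. In a cycle of length at least two, each node $v\notin T$ has $p(e_v)\neq v$, and so
is joined to $\sigma(v)$ by a negative edge. Two such nodes would thus give a cycle of
$\mmG$ that contradicts (ii). It follows that $\sigma$ has $|S|-|T|$ cycles, that is,
$\sgn\sigma=(-1)^{|T|}$. Every term is therefore $0$ or $1$, and $\det M\geq 0$.
\end{proof}

We obtain the first criterion of \cite{SFW} at once.

\begin{theorem}\label{thm:one}
Assume that $\det A\neq0$ and that $(A\,|\,b)$ consists of the first $m$ rows of the
Laplacian $L$ of a P-graph. Then every component of the solution to $Ax+b=0$ is a quotient
of two elements of $\Rnng$.
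\end{theorem}

\begin{proof}
Take $J=\emptyset$. Then $H_\ell$ is $-L$ with its last row replaced by $u_\ell^T$. By
Lemma~\ref{lem:cofactor}, $\det H_\ell$ is a principal minor of $-L$. Now apply
Proposition~\ref{prop:minors} and \eqref{eq:solution}.
\end{proof}

\begin{exOneB}
The multidigraph is a P-graph with $\mu(1\to2)=\{1\xrightarrow{z_1}4\}$ and
$\mu(1\to3)=\{1\xrightarrow{2z_2}4\}$. By \eqref{eq:column}, the first column of $-L$ is
\[
z_2(u_1-u_3)+z_1(u_2-u_4)+2z_2(u_3-u_4).
\]
Take $S=\{1,2,3\}$. The first summand comes from the edge $1\to3$, which forms a cycle with
$3\to1$ and so contributes zero. The other two give $\det M=1$. Hence
$\det(-A)=(z_1+2z_2)z_3z_4$.
\end{exOneB}

\section{The extension to block systems}\label{sec:block}

We now let $d\geq0$ and consider systems $Ax+b=0$ with
\begin{equation}\label{eq:block}
A=\left(\begin{array}{cccc}
A_1&\cdots&0&0\\
\vdots&\ddots&\vdots&\vdots\\
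0&\cdots&A_d&0\\ \hline
\multicolumn{4}{c}{A_0}
\end{array}\right)\in R^{m\times m},\qquad
b=\left(\begin{array}{c} b^1\\ \vdots\\ b^d\\ \hline b^0\end{array}\right)\in R^m.
\end{equation}
For $i=1,\dots,d$, the block $A_i$ is square and $b^i$ has at most one nonzero entry. There
is no restriction on $A_0$ and $b^0$. Let $\mmN_i$ be the set of indices of the rows (and
columns) of $A_i$, and let $\mmN_0=\mmN\setminus(\mmN_1\cup\dots\cup\mmN_d)$, so that
$m+1\in\mmN_0$. We fix $j_i\in\mmN_i$ such that $b_j=0$ for all
$j\in\mmN_i\setminus\{j_i\}$, and from now on we take
\[
J=\{j_1,\dots,j_d\}.
\]

\begin{definition}[\cite{SFW}]\label{def:comp}
A labeled multidigraph on $\mmN$ with Laplacian $L$ is \textbf{$A$-compatible} if
\begin{enumerate}[(i)]
\item for $i=1,\dots,d$, no edge enters $\mmN_i$ from a node outside $\mmN_i$,
\item $L$ and $(A\,|\,b)$ have the same $w$-th row for every $w\notin J\cup\{m+1\}$.
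\end{enumerate}
\end{definition}

The second criterion of \cite{SFW} reads as follows. Its proof is the subject of
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:two}
Let $A,b$ be as in \eqref{eq:block}. Assume that, for $i=1,\dots,d$, row $j_i$ of $A$ is
nonnegative and $b_{j_i}$ is nonpositive. Assume also that there is an $A$-compatible
P-graph $\mmG$ such that
\begin{itemize}
\item[$(*)$] a path that starts in $J$ and avoids $m+1$ contains no negative edge.
\end{itemize}
Then $\det H_\ell\in\Rnng$ for all $\ell\in\mmN$. In particular, if $\det A\neq0$, then
every component of the solution to $Ax+b=0$ is a quotient of two elements of $\Rnng$.
\end{theorem}

\begin{remark}
For $d=0$ this is Theorem~\ref{thm:one}. In \cite[Section~4]{SFW} the solution is written as
a quotient of two sums over spanning forests. These sums are shown in
\cite[Section~5.1]{SFW} to equal the right-hand sides in \eqref{eq:cramer}, so
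Theorem~\ref{thm:two} concerns the same numerator and denominator. We neither use nor
reprove the forest formulas. Note also that $(*)$ is required only for paths without
repeated nodes.
\end{remark}

\begin{exTwoA}
Let $z_1,\dots,z_5>0$ and consider
\[
(A\,|\,b)=\left(\begin{array}{rrr|r}
-z_2&z_3&0&0\\ 1&1&0&-z_1\\ 0&z_3&-z_4&z_5
\end{array}\right),
\]
with $\mmN_1=\{1,2\}$, $\mmN_0=\{3,4\}$ and $J=\{2\}$. The edges
\[
1\xrightarrow{z_2}2,\quad 2\xrightarrow{z_3}1,\quad 2\xrightarrow{z_3}3,\quad
3\xrightarrow{z_4}4,\quad 4\xrightarrow{z_5}3
\]
define an $A$-compatible P-graph that satisfies $(*)$.
\end{exTwoA}

\section{The proof of Theorem~\ref{thm:two}}\label{sec:proof}

Let $L$ be the Laplacian of $\mmG$, fix $\ell\in\mmN$ and write $H=H_\ell$. We draw an
\emph{arrow} $v\to w$ whenever $H_{wv}\neq0$, loops included. The construction of $H$,
Definition~\ref{def:comp}(ii) and the block form \eqref{eq:block} give:
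\begin{enumerate}[(a)]
\item $H$ and $-L$ have the same $w$-th row for every $w\notin J\cup\{m+1\}$.
\item The only arrow into $m+1$ is $\ell\to m+1$, and its entry is $1$.
\item For $i\geq1$, the only arrow that can enter $\mmN_i$ from outside is $m+1\to j_i$.
\end{enumerate}
Give a cycle $C$ of arrows, with $|C|$ nodes, the weight
$\omega(C)=(-1)^{|C|-1}\prod_{v\to w\text{ in }C}H_{wv}$. In the Leibniz formula, the term of
a permutation is the product of the weights of its cycles. Grouping the permutations
according to their cycles that meet $J$, we find
\begin{equation}\label{eq:expansion}
\det H=\sum_{\Gamma}\Big(\prod_{C\in\Gamma}\omega(C)\Big)\det H[S_\Gamma].
\end{equation}
Here $\Gamma$ runs over the families of disjoint cycles of arrows such that each cycle meets
$J$ and together they cover $J$, and $S_\Gamma$ is the set of nodes not covered by $\Gamma$.
We show that all factors in \eqref{eq:expansion} are nonnegative.

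\subsection{The weights of the cycles}

Let $C$ be a cycle through $j_i$, and let $v$ be the node preceding $j_i$ on $C$. There are
two possibilities.
\begin{enumerate}[(I)]
\item If $v\neq m+1$, then $C$ lies in $\mmN_i$ by (c). It consists of a path $\gamma$ from
$j_i$ to $v$, followed by the arrow $v\to j_i$ with entry $a_{j_iv}$.
\item If $v=m+1$, then by (b) the cycle consists of a path $\gamma$ from $j_i$ to $\ell$,
followed by the arrows $\ell\to m+1\to j_i$ with entries $1$ and $b_{j_i}$.
\end{enumerate}
In both cases $\gamma$, which may have length zero, avoids $m+1$. By (c) it therefore meets
$J$ only in its first node, and by (a) its arrows carry off-diagonal entries of $-L$. Let
$\lambda$ be the product of the corresponding entries of $L$. Then
\[
\omega(C)=a_{j_iv}\,\lambda\quad\text{in case (I)},\qquad
\omega(C)=-b_{j_i}\,\lambda\quad\text{in case (II)}.
\]
Multiplied out, $\lambda$ is the sum of the products of labels along the paths of $\mmG$
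that have the same sequence of nodes as $\gamma$. By $(*)$, these paths have only positive
edges. Hence $\omega(C)\in\Rnng$.

\subsection{The remaining minor}

Let $S=S_\Gamma$, and note that $S\cap J=\emptyset$. If $m+1\notin S$, then $H[S]=(-L)[S]$
by (a), and Proposition~\ref{prop:minors} applies.

If $m+1\in S$, then all cycles in $\Gamma$ are of type (I), so $\mmN_0\subseteq S$. By (c),
no arrow goes from $\mmN_0$ to $S\setminus\mmN_0$. Thus $H[S]$ is block triangular, and by
(a),
\[
\det H[S]=\det\big((-L)[S\setminus\mmN_0]\big)\cdot\det H[\mmN_0].
\]
If $\ell\notin\mmN_0$, then the last row of $H[\mmN_0]$ is zero. If $\ell\in\mmN_0$, then
$H[\mmN_0]$ is $(-L)[\mmN_0]$ with its last row replaced by the unit row vector with index
$\ell$. No edge of $\mmG$ leaves $\mmN_0$, by Definition~\ref{def:comp}(i), so
$(-L)[\mmN_0]$ has zero column sums and Lemma~\ref{lem:cofactor} gives
\[
\det H[\mmN_0]=\det\big((-L)[\mmN_0\setminus\{\ell\}]\big).
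\]
In either case $\det H[S]\in\Rnng$ by Proposition~\ref{prop:minors}.

It now follows from \eqref{eq:expansion} that $\det H_\ell\in\Rnng$, and
\eqref{eq:solution} completes the proof of Theorem~\ref{thm:two}. \qed

\begin{exTwoB}
For $\ell=3$, the cycles through $j_1=2$ are the loop at $2$, the cycle $2\to1\to2$ and the
cycle $2\to3\to4\to2$. Their weights are $1$, $z_3$ and $z_1z_3$, and the remaining minors
are $z_2z_5$, $z_5$ and $z_2$, respectively. Since $\det H_4=(z_2+z_3)z_4$, we obtain
\[
x_3=\frac{z_2z_5+z_3z_5+z_1z_2z_3}{(z_2+z_3)z_4}.
\]
\end{exTwoB}

\end{document}
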